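\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}

\title[Thresholds for hook length biases]{Thresholds for hook length biases in odd and distinct partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballantine, Burson, Craig, Folsom, and Wen conjectured that for each $t\ge2$, the odd partitions of $n$ contain at least as many hooks of length $t$ as the distinct partitions of $n$, once $n$ exceeds a threshold $N_t$. They proved this for $t=2,3$. Craig, Dawsey, and Han proved it for every $t$, without a bound on $N_t$, and observed that the data suggest $N_t\approx0.6t^2$.

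We determine $N_t$ to within $1$ for all large $t$, and exactly for almost all $t$. In particular, $N_t\sim(0.7594\ldots)t^2$. We also describe the bias over the whole range $2\le t\le n$. It reverses at $t\sim(1.1475\ldots)\sqrt n$, and beyond $t\sim(3n)^{3/4}/\pi$ its direction is decided by the parity of $n-t$. The proofs combine new forms of the generating functions with circle method estimates that are uniform in $t$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the representation theory of the symmetric group $S_n$ can be read from hook lengths. Their product determines the degree of an irreducible character, and the hooks of length $t$ control its values on permutations containing a $t$-cycle. Hooks of all lengths up to $n$ take part in these formulas.

A \emph{partition} $\lambda$ of $n$ is a non-increasing sequence of positive integers $\lambda_i$, its \emph{parts}, with sum $n$. Its \emph{Young diagram} has $\lambda_i$ left-justified boxes in row $i$. The \emph{hook} of a box consists of that box, the boxes to its right in its row, and the boxes below it in its column, and its \emph{length} is the number of these boxes. We call a partition \emph{odd} if all its parts are odd, and \emph{distinct} if no part is repeated. By Euler's theorem, $n$ has equally many partitions of the two kinds. We write $q(n)$ for this number, and $p(n)$ for the number of all partitions of $n$.

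Let $a_t(n)$ count the hooks of length $t$ in all the odd partitions of $n$, and let $b_t(n)$ do the same for the distinct partitions. Euler's theorem gives
\begin{equation}\label{balance}
\sum_{t\ge1}a_t(n)=\sum_{t\ge1}b_t(n)=n\,q(n).
\end{equation}

\begin{example}
Take $n=7$. A hook of length $7$ occurs in the odd partitions $(7)$, $(5,1^2)$, $(3,1^4)$, $(1^7)$ and in the distinct partitions $(7)$, $(6,1)$. A hook of length $6$ occurs in the odd partitions $(7)$, $(1^7)$ and in the distinct partitions $(7)$, $(5,2)$, $(4,2,1)$. Thus $a_7(7)>b_7(7)$, while $a_6(7)<b_6(7)$.
\end{example}

A theorem of Andrews \cite{AndrewsBeck} implies that $a_1(n)\le b_1(n)$. Ballantine, Burson, Craig, Folsom, and Wen \cite{BBCFW} conjectured the opposite inequality for each $t\ge2$ and large $n$. Their main theorem is that $a_2(n)\ge b_2(n)$ for all $n$ and $a_3(n)\ge b_3(n)$ for $n>7$. The remaining cases were settled in \cite[Theorems 1.2 and 1.6]{CDH}.

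\begin{theorem}[Craig--Dawsey--Han]\label{thmCDH}
For each fixed $t\ge2$, the ratio $a_t(n)/b_t(n)$ tends to a limit $\alpha_t>1$ as $n\to\infty$. Moreover, $\alpha_t\to\log4/\log3$ as $t\to\infty$.
\end{theorem}

Hence there is a least integer $N_t\ge0$ such that $a_t(n)\ge b_t(n)$ for all $n>N_t$. The proof in \cite{CDH} gives no bound on $N_t$, but on the basis of the data for $t\le10$ in \cite{BBCFW}, it is suggested in \cite[Remark 1.3]{CDH} that $N_t$ grows roughly like $0.6t^2$. Later work has treated other families of partitions \cite{BDG,Cossaboom,DKKY,SB} and finite analogues of the case $t=2$ \cite{BD,Chen}. Hooks whose length grows with $n$ have been studied for unrestricted partitions \cite{Mut,PS}. We know of no earlier result that compares $a_t(n)$ with $b_t(n)$ when $t$ grows with $n$.

Our first theorem evaluates $N_t$. Let $u_0=0.35320\ldots$ be the real root of $u^3+2u^2+2u-1$, and put
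\[
x_0:=-\log u_0=1.04069\ldots,\qquad \kappa:=\frac{\sqrt{12}\,x_0}{\pi}=1.1475\ldots.
\]
We also need the constants $\beta\approx0.950$ and $\gamma_t\approx195.9+5.1(-1)^t$, which are defined exactly in \eqref{constants}. The second depends only on the parity of $t$.

\begin{theorem}\label{thmN}
Let $\nu_t:=(t+\beta)^2/\kappa^2-\gamma_t$. There is an absolute constant $C$ such that, for all sufficiently large $t$,
\[
\lfloor\nu_t-C/t\rfloor\le N_t\le\lfloor\nu_t+C/t\rfloor.
\]
In particular $N_t/t^2\to\pi^2/(12x_0^2)=0.7594\ldots$. Moreover, $N_t=\lfloor\nu_t\rfloor$ for all $t$ outside a set of density zero.
\end{theorem}

Next we fix a large $n$ and let $t$ range over all possible hook lengths. There are two transitions, located at
\[
\tau_1(n):=\kappa\sqrt n-\beta\qquad\text{and}\qquad\tau_2(n):=\frac{(3n)^{3/4}}{\pi}.
\]

\begin{theorem}\label{thmSign}
There is an absolute constant $C$ such that the following hold for all sufficiently large $n$ and all $2\le t\le n$.
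\begin{itemize}
\item[(i)] If $t\le\tau_1(n)-C/\sqrt n$, then $a_t(n)>b_t(n)$.
\item[(ii)] If $t\ge\tau_1(n)+C/\sqrt n$, and either $n-t$ is odd or $t\le\tau_2(n)-C\sqrt n\log n$, then $a_t(n)<b_t(n)$.
\item[(iii)] If $t\ge\tau_2(n)+C\sqrt n\log n$ and $n-t$ is even, then $a_t(n)>b_t(n)$.
\end{itemize}
\end{theorem}

It was asked in \cite[Section 7.1]{BBCFW} which family has more hooks of length at least $n^\varepsilon$, and a heuristic given there favors the distinct partitions when $\varepsilon$ is close to $1$. In Theorem \ref{thmTail} we show that the distinct partitions have more for $0<\varepsilon\le3/4$, but that the odd partitions have more for $3/4<\varepsilon<1$.

Both transitions are explained by asymptotic formulas in which $t$ has no upper bound. Define
\[
\Phi(u):=\log(1+u),\qquad\Psi(u):=\frac12\log\frac{1+2u+\sqrt{1+8u}}2,\qquad s_m:=\frac{\pi}{\sqrt{12m+1/2}},
\]
and set $p(m/2):=0$ when $m$ is odd.

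\begin{theorem}\label{thmAsymp}
Let $m=n-t$ and $u=e^{-ts_m}$. For all $t\ge1$ and all $m$ larger than an absolute constant, we have
\begin{align*}
a_t(n)&=\frac{q(m)}{s_m}\left(\frac{\Phi(u)}u+O\Big(\frac1t+\frac{\log m}{m^{1/4}}\Big)\right)+\frac t2\,p\Big(\frac m2\Big),\\
b_t(n)&=\frac{q(m)}{s_m}\left(\frac{\Psi(u)}u+O\Big(\frac1t+\frac1{m^{1/4}}\Big)\right),
\end{align*}
with absolute implied constants.
\end{theorem}

\begin{remark}
If $t\to\infty$ and $t=o(n^{3/4})$, it follows that $a_t(n)/b_t(n)\sim\Phi(u)/\Psi(u)$. At $u=1$ this quotient is the constant $\log4/\log3$ of Theorem \ref{thmCDH}, and it tends to $2/3$ as $u\to0$. The functions $\Phi$ and $\Psi$ can be guessed from limit shapes in the sense of Vershik \cite{Vershik}, but our proofs do not use these.
\end{remark}

In Section \ref{secGF} we transform the generating functions of \cite{CDH} into forms suited to large $t$. Section \ref{secLong} treats hooks of length close to $n$ by exact methods. We prove Theorem \ref{thmAsymp} in Section \ref{secAsymp}, and Theorems \ref{thmN} and \ref{thmSign} in Section \ref{secThreshold}. Section \ref{secFurther} concerns hooks of length at least $n^\varepsilon$, and Section \ref{secQuestions} lists what remains open.

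\section{Generating functions for hooks of length $t$}\label{secGF}

We use the standard symbols $(a;q)_k=\prod_{0\le j<k}(1-aq^j)$ and $\qb Nk_q$, and we write $[q^n]F$ for the coefficient of $q^n$ in $F$. The classical $q$-series identities used below can be found in \cite[Chapters 2 and 3]{And}. Throughout,
\[
Q:=q^2,\qquad\xi(q):=(-q;q)_\infty=\frac1{(q;Q)_\infty},\qquad h_k(q):=\frac{(q;Q)_k}{(Q;Q)_k}.
\]
Define $A_t(q)$ and $B_t(q)$ by $\sum_na_t(n)q^n=\xi A_t$ and $\sum_nb_t(n)q^n=\xi B_t$. We start from the following result, stated in our notation.

\begin{theorem}[{\cite[Theorem 2.1]{CDH}}]
Let
\[
T_t(y):=\sum_{\substack{j\ge0,\ r\ge1\\2j+r=t}}Q^j\qb{j+r-1}j_Qy^r(y;Q)_j.
\]
For $t\ge1$ we have
\begin{align}
A_t&=T_t(q)+\sum_{l\ge1}\big(T_t(q^{2l+1})+T_{t-1}(q^{2l+1})\big),\label{CDHa}\\
\xi B_t&=q^t\sum_{i\ge0}\sum_{0\le j<t/2}q^i(-q;q)_i\;q^{ij+\binom j2}\qb{t-j-1}j_q(-q^{i+t-j+1};q)_\infty.\label{CDHb}
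\end{align}
\end{theorem}

\subsection{Odd partitions and hooks of length $t$}
Define
\begin{align*}
L_t&:=\sum_{t/2<N\le t}\frac{Q^N}{1-Q^N},\qquad\qquad U_t:=T_t(q)=q^t\sum_{\substack{k\ge0,\ r\ge1\\2k+r=t}}h_k\,(Q^r;Q)_k,\\
R_t&:=\sum_{k,r}\frac{Q^{k+r}}{1-Q^{k+r}}\,q^r\qb{k+r}k_Q(q;Q)_k=\sum_{k,r}q^{2k+3r}h_k\,(Q^{r+1};Q)_{k-1},
\end{align*}
where the last two sums run over $k\ge1$ and $r\ge0$ with $k+r\le t<2k+r$. The series $\xi U_t$ counts the hooks in the first column.

\begin{proposition}\label{propA}
For $t\ge1$ we have $A_t=L_t+L_{t-1}+U_t-R_t-R_{t-1}$.
\end{proposition}

\begin{proof}
By \eqref{CDHa}, it suffices to show that $\sum_{l\ge1}T_t(q^{2l+1})=L_t-R_t$. We use a $q$-analogue of the classical relation between incomplete beta integrals and binomial tails. Fix a pair $(j,r)$ occurring in $T_t$, put $N=j+r$, and let
\[
S(y):=\sum_{k=0}^j\qb Nk_Qy^{N-k}(y;Q)_k=1-\sum_{k=j+1}^N\qb Nk_Qy^{N-k}(y;Q)_k.
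\]
The two expressions agree by the $q$-binomial theorem. They show that $S$ has degree at most $N$, is divisible by $y^r$, and equals $1$ at $y=1,Q^{-1},\dots,Q^{-j}$. Hence $S(y)-S(Qy)$ is a constant multiple of $y^r(Qy;Q)_j$. From the coefficient of $y^r$, the constant is $(1-Q^r)\qb Nj_Q=(1-Q^N)\qb{N-1}j_Q$.

The $(j,r)$ term of $T_t(Qy)$ therefore equals $\frac{Q^N}{1-Q^N}(S(y)-S(Qy))$. Its sum over $y=q,q^3,q^5,\dots$ telescopes to $\frac{Q^N}{1-Q^N}S(q)$. We insert the second expression for $S(q)$, note that $j=t-N$, and sum over $t/2<N\le t$.
\end{proof}

\subsection{Distinct partitions and hooks of length $t$}
For positive integers $j,k,l$, define
\[
g_l:=\frac{q^{l(l+1)/2}}{(1-q^l)(-q;q)_l},\qquad W_k(z):=\frac{z^k}{1-zq^k}\prod_{i=1}^{k-1}\frac{z-q^i}{1-zq^i},
\]
and $\omega_{k,j}:=\lim_{z\to q^{-j}}(1-zq^j)W_k(z)$, which vanishes for $j>k$. The partial fraction expansion of $z^{-k}W_k(z)$ gives
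\begin{equation}\label{partial}
[z^t]W_k(z)=\sum_{j=1}^k\omega_{k,j}\,q^{jt}\qquad(t\ge k),
\end{equation}
while $[z^t]W_k(z)=0$ for $t<k$.

\begin{proposition}\label{propB}
For $t\ge1$ we have
\begin{equation}\label{Bformula}
B_t=\sum_{l\ge1}g_l\sum_{k=1}^l[z^t]W_k(z).
\end{equation}
Moreover, for $j\ge1$ and $0<q<1$,
\begin{equation}\label{rho}
\rho_j:=\sum_{l\ge1}g_l\sum_{k=1}^l\omega_{k,j}=(-1)^{j-1}\qb{2j-1}j_q\sum_{i\ge1-j}q^{ij}(-q^i;q)_j.
\end{equation}
\end{proposition}

\begin{proof}
Put $d=t-j-1$ in \eqref{CDHb} and sum over $j$ by the finite $q$-binomial theorem. This gives $\sum_tB_tz^t=\sum_{i\ge1}V(q^i)$, where
\[
V(y):=\sum_{d\ge0}z^{d+1}yq^d\frac{(-zy;q)_d}{(-y;q)_{d+1}}.
\]
As a power series in $z$, this is the unique solution of
\begin{equation}\label{FE}
V(y)=\frac{zy}{1+y}+z\,\frac{1+zy}{1+y}\,V(qy).
\end{equation}
Let $\Pi_k(y):=y^kq^{\binom k2}/(-y;q)_k$. Direct computation shows that
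\begin{align}
\frac{1+zy}{1+y}\,\Pi_k(qy)&=q^k\Pi_k(y)+(z-q^k)\Pi_{k+1}(y),\label{Pi1}\\
\Pi_k(y)-\Pi_k(qy)&=(1-q^k)\big(\Pi_k(y)-\Pi_{k+1}(y)\big).\label{Pi2}
\end{align}
We have $(1-zq)W_1=z$ and $(1-zq^k)W_k=z(z-q^{k-1})W_{k-1}$ for $k\ge2$. By \eqref{Pi1}, the series $\sum_{k\ge1}\Pi_k(y)W_k(z)$ solves \eqref{FE}, and so it equals $V(y)$. (This identity is a case of a transformation of Fine \cite{Fine}.) Summing \eqref{Pi2} over $y=q,q^2,\dots$ gives $\sum_{i\ge1}(\Pi_k-\Pi_{k+1})(q^i)=g_k$. Thus $\sum_{i\ge1}\Pi_k(q^i)=\sum_{l\ge k}g_l$, and \eqref{Bformula} follows.

In the same way $\rho_j=\sum_{i\ge1}v(q^i)$, where $v(y):=\sum_{k\ge j}\omega_{k,j}\Pi_k(y)$. These sums converge absolutely, since $\omega_{k,j}$ grows at most exponentially in $k$. The $\omega_{k,j}$ satisfy the recurrence for $W_k$ with $z=q^{-j}$, so \eqref{Pi1} yields
\[
(1+y)v(y)=q^{-j}(1+q^{-j}y)v(qy).
\]
A power series solution of this equation is determined by its coefficient of $y^j$, and $y^j(-yq^{-j};q)_j$ is a solution. The coefficient of $y^j$ in $v$ is $q^{\binom j2}\omega_{j,j}=(-1)^{j-1}q^{-j^2}\qb{2j-1}j_q$. This proves \eqref{rho}.
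\end{proof}

\section{Hooks of length close to $n$}\label{secLong}

When $m=n-t$ is bounded, Theorem \ref{thmAsymp} says nothing, and we need an exact statement.

\begin{proposition}\label{propLong}
Let $m\ge0$ and $t\ge2m+4$. Then
\[
a_{t+2}(t+2+m)=a_t(t+m)+p(m/2),\qquad b_{t+2}(t+2+m)=b_t(t+m).
\]
If $m$ is odd, then $a_t(t+m)<b_t(t+m)$.
\end{proposition}

\subsection{Odd partitions and long hooks}
For every $t\ge1$ we have
\begin{equation}\label{firstcol}
[q^{t+m}]\,\xi U_t=\sum_{\substack{k\ge0,\ r\ge1\\2k+r=t}}e(k,r),\qquad e(k,r):=[q^m]\,\frac{\qb{k+r-1}k_Q}{(q^{2k+1};Q)_\infty}.
\end{equation}
Here $e(k,r)$ counts the partitions of $m$ into odd parts greater than $2k$ and fewer than $r$ even parts, each at most $2k$. In particular $e(k,r)\le[q^m]\xi h_k$. The number $e(k,r)$ is independent of $r$ for $r>m$, is independent of $k$ for $2k\ge m$, and equals $p(m/2)$ when both conditions hold.

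For the rest of this section, assume that $t\ge2m+4$. Both conditions then hold for the term $k=\lceil m/2\rceil$, so replacing $t$ by $t+2$ increases the sum in \eqref{firstcol} by exactly $p(m/2)$.

To bound this sum for odd $m$, we use a sum-of-tails identity of the kind studied in \cite{AJO}:
\begin{equation}\label{tails}
\sum_{k\ge0}\big((Q;Q)_\infty\,\xi h_k-1\big)=\sum_{i\ge1}\frac{h_iq^i}{1-Q^i}=\sum_{i\ge1}(-1)^{i-1}\frac{q^i}{1-q^i}.
\end{equation}
The first equality holds because $(Q;Q)_\infty\xi h_k=\sum_{i\ge0}h_iq^{(2k+1)i}$ by the $q$-binomial theorem. For the second, differentiate the $q$-Gauss sum
\[
\sum_{i\ge0}\frac{(q;Q)_i(b;Q)_i}{(Q;Q)_i^2}\Big(\frac qb\Big)^i=\frac{(q;Q)_\infty(Q/b;Q)_\infty}{(Q;Q)_\infty(q/b;Q)_\infty}
\]
at $b=1$. For odd $\nu$, the coefficient of $q^\nu$ in \eqref{tails} is the number $d(\nu)$ of divisors of $\nu$. Since $1/(Q;Q)_\infty$ is even in $q$, we obtain
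\begin{equation}\label{firstbound}
[q^{t+m}]\,\xi U_t\le\sum_{\substack{1\le\nu\le m\\\nu\text{ odd}}}d(\nu)\,p\Big(\frac{m-\nu}2\Big)\qquad(m\text{ odd}).
\end{equation}

We turn to the other terms of \eqref{CDHa}. For $\epsilon\in\{0,1\}$ and $l\ge1$, the $(j,r)$ term of $q^{-t}\xi\,T_{t-\epsilon}(q^{2l+1})$ is
\[
\frac{q^{2lr-\epsilon}}{(q;Q)_l(Q;Q)_{r-1}}\cdot\frac{(Q^{j+1};Q)_{r-1}}{(q^{2l+2j+1};Q)_\infty}.
\]
Only $r\le m+1$ can contribute to the coefficient of $q^m$. Each such $r$ occurs once, with $\epsilon\equiv t-r\pmod2$. Also $2j=t-\epsilon-r>m$, so the second fraction may be replaced by $1$. The total contribution therefore depends only on $m$ and the parity of $t$.

The first fraction contains the factor $1/(1-q)$, so its coefficients are non-decreasing, and taking $\epsilon=1$ throughout gives an upper bound. Summing over $r$ and then over $l$, we find that
\begin{equation}\label{otherbound}
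[q^{t+m}]\,\xi(A_t-U_t)\le[q^m]\sum_{l\ge1}\frac{q^{2l-1}}{(q;Q)_l(Q^l;Q)_\infty}=[q^m]\,\frac1{1-q}\Big(\xi-\frac1{(Q;Q)_\infty}\Big).
\end{equation}
The sum telescopes because $1-q$ times its $l$-th term is the difference of the values of $1/((q;Q)_i(Q^{i+1};Q)_\infty)$ at $i=l$ and $i=l-1$.

\subsection{Distinct partitions and long hooks}
In \eqref{CDHb} we have $\qb{t-j-1}j_q=(q^{t-2j};q)_j/(q;q)_j$. Since $\binom j2\ge2j-3$ and $t-3>m$, the coefficient of $q^{t+m}$ is unchanged if we replace $(q^{t-2j};q)_j$ and the infinite product by $1$ and extend the sum to all $j\ge0$. Hence
\begin{equation}\label{blong}
b_t(t+m)=[q^m]\sum_{i\ge0}q^i(-q;q)_i(-q^i;q)_\infty=[q^m]\Big(\frac\xi{1-q}+\frac\xi{1-Q}\Big).
\end{equation}

\subsection{Proof of Proposition \ref{propLong}}
The two recurrences have been established, so let $m$ be odd. Write $\operatorname{tr}(\nu)$ for the number of odd triangular numbers not exceeding $\nu$. Gauss's identity $(Q;Q)_\infty\xi=\sum_{k\ge0}q^{k(k+1)/2}$, together with \eqref{firstbound}, \eqref{otherbound} and \eqref{blong}, gives
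\[
b_t(t+m)-a_t(t+m)\ge\sum_{\substack{1\le\nu\le m\\\nu\text{ odd}}}\big(\operatorname{tr}(\nu)+1-d(\nu)\big)\,p\Big(\frac{m-\nu}2\Big).
\]
The term $\nu=1$ is positive. It remains to show that an odd $\nu$ with $d\ge2$ divisors is at least the $(d-1)$-st odd triangular number.

For $d=2,\dots,7$, the least such $\nu$ is $3,9,15,81,45,729$, respectively, and the first six odd triangular numbers are $1,3,15,21,45,55$. In general, the $i$-th odd triangular number is at most $i(2i-1)$. Maximizing $(e+1)^3/p^e$ over $e\ge0$ for each odd prime $p$ shows that $d^3/\nu\le3\cdot\frac85\cdot\frac87$. So for $d\ge8$ we have $\nu\ge35d^3/192\ge(d-1)(2d-3)$, as required.\qed

\section{Asymptotic formulas}\label{secAsymp}

\subsection{The circle method}
As in \cite{BBCFW,CDH}, we follow Wright's form of the circle method. Because $t$ varies, we estimate the integrals directly. Write
\[
q=e^{-w},\qquad w=s+\ii\theta,\qquad|\theta|\le\pi,\qquad u=q^t,
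\]
where $s>0$ is sufficiently small. The \emph{major arc} is $|\theta|\le s^{4/3}$, and the rest of the circle is the \emph{minor arc}. Implied constants are absolute unless a subscript says otherwise, and $c$ denotes a small positive absolute constant that may change from line to line. Note that
\begin{equation}\label{unear}
\big|u-|u|\big|\le t|\theta|e^{-ts}\le|\theta|/s.
\end{equation}
On the major arc, the transformation law of the eta function gives
\begin{equation}\label{ximajor}
\xi(q)=\frac1{\sqrt2}\exp\Big(\frac{\pi^2}{12w}+\frac w{24}\Big)\big(1+O(e^{-1/s})\big).
\end{equation}
We also use the formulas of Hardy and Ramanujan \cite{HR}. With $s=s_m$, they give
\begin{align}
q(m)&=\frac{e^{\pi\sqrt{m/3}}}{4\cdot3^{1/4}m^{3/4}}\big(1+O(s)\big)\asymp s^{3/2}\xi(e^{-s})e^{ms},\label{qm}\\
p(m/2)&=2(3m)^{-1/4}q(m)\big(1+O(s)\big)\qquad(m\text{ even}).\label{pm}
\end{align}
Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\mathbb Z$, and put
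\[
\E(\theta):=\exp\big(-c\min(\|\theta\|^2s^{-3},s^{-1})\big).
\]
The integrals of $\E(\theta)$ and $\E(2\theta)$ over $|\theta|\le\pi$ are $O(s^{3/2})$. On the minor arc, $\E(\theta)\le\exp(-cs^{-1/3})$.

\begin{lemma}\label{lemMinor}
For all $\theta$, all $k\ge0$ and all $t\ge1$, we have
\begin{itemize}
\item[(i)] $|\xi(q)|\le\xi(|q|)\E(\theta)$ and $|\xi(q)h_k(q)|\le\xi(|q|)h_k(|q|)\E(2\theta)$;
\item[(ii)] $\xi B_t\ll ts^{-1}|u|\,\xi(|q|)\E(\theta)$ and $\xi R_t\ll t^2s^{-2}|u|\,\xi(|q|)\E(2\theta)$;
\item[(iii)] $\xi A_t\ll s^{-4}\xi(|q|)\E(\theta)$, provided that $ts\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta=e^{\ii\phi}$ with $\phi$ real. The quotients
\[
\frac{|1+\zeta q^j|}{1+|q|^j}\qquad\text{and}\qquad\frac{1-|q|^j}{|1-\zeta q^j|}
\]
are at most $1$, and for $1/s\le j\le6/s$ they are at most $\exp(-c(1-\cos(\phi-j\theta)))$. If $j$ runs over a progression in this interval with difference $d\in\{1,2\}$ and $K\gg1/s$ terms, then
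\[
\sum_j\big(1-\cos(\phi-j\theta)\big)\ge K-\left|\frac{\sin(Kd\theta/2)}{\sin(d\theta/2)}\right|\gg\min(K^3\|d\theta\|^2,K).
\]
Such a progression of factors, with a common $\zeta$, thus saves $\E(d\theta)$ over the trivial bound. Each product below consists of at most three blocks of factors, and one of the blocks always contains such a progression.

For (i), apply this to $(-q;q)_\infty$ with $d=1$, and to $\xi h_k=1/((Q;Q)_k(q^{2k+1};Q)_\infty)$ with $d=2$.

For (ii), the $(i,j)$ term of \eqref{CDHb} is $q^{t+i}$ times the coefficient of $\zeta^j$ in
\[
(-q;q)_i\,(-\zeta q^i;q)_{t-j-1}\,(-q^{i+t-j+1};q)_\infty.
\]
On $|\zeta|=1$ this product has modulus at most $2\xi(|q|)\E(\theta)$, and hence so has the coefficient. Summing over $i$ and $j$ gives the first bound. Similarly, the $(k,r)$ term of $\xi R_t$ is $Q^{k+r}/(1-Q^{k+r})\ll|u|/s$ times the coefficient of $\zeta^r$ in
\[
\frac1{(\zeta q;Q)_{k+1}(q^{2k+1};Q)_\infty}\ll s^{-1}\xi(|q|)\E(2\theta),
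\]
and there are at most $t^2$ terms.

For (iii), consider the odd $j\in[5/s,6/s]$, with $\zeta=1$. If $\|\theta-\pi\|\le s/6$, then $\cos j\theta<0$ for all these $j$, and they save $e^{-c/s}$. For other $\theta$, the saving $\E(2\theta)$ is at most $\E(\theta)$ after a change of $c$. So $1/(q^{2t+1};Q)_\infty$ saves $\E(\theta)$ over its value at $|q|$. Each of $\xi U_t$, $\xi R_t$, $\xi R_{t-1}$ is this product times a series with non-negative coefficients. Finally $U_t(|q|)\le t$, $L_t(q)\ll t/s$, and $R_t(|q|)\ll s^{-4}$ by (ii). The claim follows from (i) and Proposition \ref{propA}.
\end{proof}

\subsection{Estimates for odd partitions}

\begin{lemma}\label{lemReal}
Let $q=e^{-s}$ and $\ell_k:=\min(k+1,1/s)$. Then $h_k\ll\ell_k^{-1/2}$ and $R_t\ll s^{-1/2}q^t$.
\end{lemma}

\begin{proof}
From $(1-q^{2i-1})(1-q^{2i+1})\le(1-q^{2i})^2$ we get $h_k^2\le(1-q)/(1-q^{2k+1})\ll1/\ell_k$. From $1-y\le e^{-y}$ we get $(Q^{r+1};Q)_{k-1}\ll\exp(-c\ell_kQ^r)$. Hence
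\[
R_t\ll\sum_{k+r\le t<2k+r}q^{2k+r}\,\ell_k^{-1/2}\,Q^r\exp(-c\ell_kQ^r).
\]
For each $k\le1/s$ there are at most $k$ values of $r$, and each contributes $O(q^tk^{-3/2})$. These terms total $O(q^ts^{-1/2})$. Summing the remaining terms first over $k$, we bound them by a constant times
\[
q^ts^{-1/2}\sum_{r\ge0}Q^re^{-cQ^r/s}\le\frac{q^ts^{-1/2}}{1-Q}\int_0^1e^{-cy/s}\,dy\ll q^ts^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemA}
On the major arc we have, for all $t\ge1$,
\[
w(L_t+L_{t-1})=\Phi(u)+O\big(|u|(s+1/t)\big).
\]
If moreover $\frac12\le ts\le2$, then $wA_t=\Phi(u)+w^2\Phi_2(u)+O(s^3)$, where
\[
\Phi_2(u):=\frac1{u^2}-\frac{u^2}{3(1-u^2)^2}+\frac{1+3(-1)^t}{12}\cdot\frac u{(1-u)^2}.
\]
\end{lemma}

\begin{proof}
Let $f(v)=1/(e^v-1)$. Then $2wL_t$ is a Riemann sum with step $2w$ for $\int_{tw}^{2tw}f(v)\,dv=\Phi(u)$. Since $|f(v)|\le f(\operatorname{Re}v)$ and $|f'(v)|\le-f'(\operatorname{Re}v)$, the error is $O(sf(ts))$, and so is $w(L_t-L_{t-1})$. The first claim follows because $sf(ts)\le|u|(s+1/t)$.

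Now let $\frac12\le ts\le2$. The sum $w(L_t+L_{t-1})$ is the trapezoidal rule for the same integral, except that for odd $t$ it has the form of the midpoint rule at the lower end. By Euler--Maclaurin summation,
\[
w(L_t+L_{t-1})=\Phi(u)+\frac{w^2}3f'(2tw)-\frac{1+3(-1)^t}{12}\,w^2f'(tw)+O(s^3).
\]
By Proposition \ref{propA}, it remains to show that $U_t-R_t-R_{t-1}=w/u^2+O(s^2)$.

For $i\le t$ we have $|1-Q^i|\le1-e^{-4}+4s^{1/3}<0.99$. Also $(1-q^{2i-1})/(1-q^{2i})=1+O(1/i)$, so $h_k\ll k^{O(1)}$ for $k\ge1$. The terms with index $k$ in $U_t$, $R_t$ and $R_{t-1}$ are thus $O(k^{O(1)}0.99^k)$, and we may discard those with $k>s^{-1/4}$. In the remaining terms $t-i\le2k$ for each factor $1-Q^i$, and with $\mu:=u^{-2}-1$ we have
\begin{align*}
h_k&=4^{-k}\binom{2k}k\Big(1+\frac{kw}2+O(k^2s^2)\Big),\\
1-Q^i&=(1-u^2)\Big(1-\frac{2(t-i)w}\mu+O(k^2s^2)\Big).
\end{align*}
Put $\chi_k:=4^{-k}\binom{2k}ku(1-u^2)^k$. By the binomial series, the sums of $\chi_k$ against $1$, $k$, $k(k-1)$ and $k(k-1)(k-2)$ are $1$, $\mu/2$, $3\mu^2/4$ and $15\mu^3/8$. Therefore, up to errors $O(s^2)$,
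\begin{align*}
U_t&=\sum_{k\ge0}\chi_k\left(1+w\Big(\frac k2-\frac{k(3k+1)}\mu\Big)\right)=1-\frac{2w}{u^2},\\
R_t&=\sum_{k\ge1}\frac{\chi_k}\mu\sum_{j=0}^{k-1}\left(1+w\Big(\frac{3k}2+3j-\frac{(k-1)(k+2j)}\mu\Big)\right)=\frac12-\frac{3w}{2u^2},
\end{align*}
where we have written $r=t-k-j$ in $R_t$. The same computation with $u/q$ in place of $u$ gives $R_{t-1}=R_t+O(s^2)$, which completes the proof.
\end{proof}

\subsection{Estimates for distinct partitions}
With $D:=u\,\frac d{du}$, define
\[
\Psi_0:=\Psi,\qquad\Psi_1(u):=\frac u{(1+8u)^{3/2}},\qquad\Psi_2:=\frac{3D^2+D}8\,\Psi_1-\frac{D^2}6\,\Psi.
\]

\begin{lemma}\label{lemB}
On the major arc we have, for all $t\ge1$,
\[
wB_t=\Psi(u)+w\Psi_1(u)+w^2\Psi_2(u)+O\big(|u|(s^3+(3/4)^t)\big).
\]
\end{lemma}

\begin{proof}
We show that \eqref{Bformula} converges geometrically, uniformly in $t$, so that it can be expanded term by term. We then identify the coefficients from \eqref{rho}. Let $\Omega$ be the interior of the ellipse $\{\frac12+\frac14(\zeta+\zeta^{-1}):|\zeta|=1.1\}$. It contains $[0,1]$, and so by \eqref{unear} it contains $q^t$.

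\smallskip
\emph{Step 1: small $k$.} Regard $w$ and $u$ as independent complex variables, and let $P_k(w,u):=\sum_{j=1}^k\omega_{k,j}u^j$. Let $\eta>0$ be a small absolute constant. For $0<|w|\le\eta/k$ and $0<u\le1$, the residue theorem gives
\[
P_k(w,u)=-\frac1{2\pi\ii}\oint wW_k(e^{w\sigma})\,u^\sigma\,d\sigma,
\]
taken around the half-disc $\operatorname{Re}\sigma\ge0$, $|\sigma|\le100k$. On this contour $|u^\sigma|\le1$ and
\[
wW_k(e^{w\sigma})=\frac{e^{O(\eta k)}}{k-\sigma}\prod_{j=1}^{k-1}\frac{j+\sigma}{j-\sigma}.
\]
Here $|k-\sigma|\ge k$, and each factor of the product has modulus at most $101/99$. So $P_k\ll1.1^k$ if $\eta$ is small enough, and the singularity at $w=0$ is removable.

By Bernstein's lemma, a polynomial of degree $k$ that is bounded by $1$ on $[0,1]$ is bounded by $1.1^k$ on $\Omega$. Since $P_k(w,0)=0$, the maximum principle now gives
\begin{equation}\label{Pbound}
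P_k(w,u)\ll1.21^k|u|\qquad(|w|\le\eta/k,\ u\in\Omega).
\end{equation}
For $|w|\le\eta/l$ we also have
\[
wg_l=\frac w{1-e^{-lw}}\prod_{j=1}^l\frac1{1+e^{jw}}\ll0.51^l.
\]
Thus $f_l(w,u):=wg_l\sum_{k\le l}P_k(w,u)$ is holomorphic and $O((2/3)^l|u|)$ for $|w|\le\eta/l$ and $u\in\Omega$. By Cauchy's estimates, its coefficient of $w^r$ is $O_r(l^r(2/3)^l|u|)$, and for $|w|\le\eta/(2l)$ its Taylor remainder after $w^2$ is $O(l^3(2/3)^l|w^3u|)$. Let $F_r(u)$ be the sum over all $l$ of the coefficients of $w^r$. Then $F_r$ is holomorphic on $\Omega$, and
\begin{equation}\label{trunc}
\sum_{l\le l_0}f_l(w,u)=\sum_{r=0}^2w^rF_r(u)+O\big(|u|(|w|^3+(3/4)^{l_0})\big)\qquad\Big(l_0\le\frac\eta{2|w|}\Big).
\end{equation}

\smallskip
\emph{Step 2: large $k$.} Let $w$ lie on the major arc. Fix $\sigma\in\{\frac12,\frac32,\dots\}$ and let $|z|=e^{\sigma s}$. For $j\ge1$ we have $|z-q^j|=|z|\,|1-zq^je^{2\ii j\theta-2\sigma s}|$, and so
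\[
\left|\frac{z-q^j}{1-zq^j}\right|\le e^{\sigma s}\left(1+\frac{2j|\theta|+2\sigma s}{|e^{(j-\sigma)s}-1|}\right)=1+O_\sigma\big(s^{1/3}+1/j\big).
\]
Since $|1-zq^k|\gg s$, we get $W_k(z)\ll_\sigma s^{-1}1.2^k$ when $s$ is small in terms of $\sigma$. For $k>\eta/|w|$ this is $O_\sigma(1.21^k)$.

Now $\omega_{k,j}$ is the difference of the mean values of $W_k$ on the circles with $\sigma=j-\frac12$ and $\sigma=j+\frac12$. Also $[z^t]W_k-\omega_{k,1}q^t$ is the mean value of $z^{-t}W_k$ on the circle with $\sigma=\frac32$. Hence
\begin{equation}\label{allk}
\omega_{k,j}\ll_j1.21^k\qquad\text{and}\qquad[z^t]W_k\ll1.21^k|q|^t
\end{equation}
for $k>\eta/|w|$. By \eqref{Pbound} and \eqref{partial}, the same bounds hold for $k\le\eta/|w|$.

On the major arc $|1+e^{jw}|\ge2$, because $\operatorname{Re}e^{jw}\ge1$ if $js\le2$ and $|e^{jw}|\ge3$ otherwise. So $wg_l\ll2^{-l}$, and $w$ times the $l$-th term of \eqref{Bformula} is $O((2/3)^l|q|^t)$. By \eqref{partial}, it equals $f_l(w,q^t)$ when $l\le t$. Taking $l_0=\min(t,\eta/(2|w|))$ in \eqref{trunc} proves the lemma with $F_r$ in place of $\Psi_r$.

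\smallskip
\emph{Step 3: the coefficients.} Fix $j\ge1$ and let $w\to0$ through positive values. We take the coefficient of $u^j$ in \eqref{trunc} with $l_0=\eta/(2w)$, and bound the terms $l>l_0$ of $\rho_j$ by \eqref{allk}. This gives
\[
w\rho_j=\sum_{r=0}^2w^r\,[u^j]F_r+O_j(w^3).
\]
We now expand the right side of \eqref{rho}. First,
\begin{align*}
q^{-\binom j2}\qb{2j-1}j_q&=\prod_{i=1}^{j-1}\frac{\sinh((j+i)w/2)}{\sinh(iw/2)}\\
&=\binom{2j-1}j\Big(1+\frac{j^2(j-1)}{12}w^2+O_j(w^4)\Big).
\end{align*}
Next, as a polynomial in $Y=q^{i+(j-1)/2}$,
\[
q^{\binom j2+ij}(-q^i;q)_j=Y^j(1+Y)^j+\frac{j(j^2-1)}{24}w^2\,Y^{j+1}(1+Y)^{j-2}+O_j(w^4Y^j).
\]
Finally, for $1\le d\le2j$,
\[
w\sum_{i\ge1-j}Y^d=\frac{we^{jdw/2}}{2\sinh(dw/2)}=\frac1d+\frac j2w+\frac{(3j^2-1)d}{24}w^2+O_j(w^3).
\]
Put $J_j=\int_0^1Y^{j-1}(1+Y)^jdY$ and $K_j=\int_0^1Y^j(1+Y)^{j-2}dY$. After division by $(-1)^{j-1}\binom{2j-1}j$, the coefficients of $1$, $w$ and $w^2$ in $w\rho_j$ are
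\[
J_j,\qquad j2^{j-1},\qquad\frac{j^2(j-1)}{12}J_j+\frac{j(j^2-1)}{24}K_j+\frac{3j^3-j}{16}2^j.
\]
Integrating the derivative of $Y^j(1+Y)^{j-1}(2+Y)$ gives $2jJ_j+(j-1)K_j=3\cdot2^{j-1}$. So the third coefficient equals $\frac18(3j^2+j)\,j2^{j-1}-\frac16j^2J_j$.

Since $\sum_{j\ge1}(-1)^{j-1}\binom{2j-1}jX^j=\frac12(1-(1+4X)^{-1/2})$, we conclude that for small $u$,
\begin{align*}
F_0(u)&=\frac12\int_0^1\Big(1-\frac1{\sqrt{1+4uY(1+Y)}}\Big)\frac{dY}Y\\
&=\frac12\Big[\log\big(1+2uY+\sqrt{1+4uY(1+Y)}\big)\Big]_{Y=0}^{Y=1}=\Psi(u).
\end{align*}
The same series gives $F_1=\Psi_1$, and the third coefficient then gives $F_2=\Psi_2$. These identities extend to $\Omega$ by analytic continuation.
\end{proof}

\subsection{Proof of Theorem \ref{thmAsymp}}
Take $s=s_m$. By Proposition \ref{propLong}, for $t\ge2m+4$ the numbers $a_t(t+m)-\frac t2p(m/2)$ and $b_t(t+m)$ depend only on $m$ and the parity of $t$. In that range $\Phi(u)/u$ and $\Psi(u)/u$ vary by $O(e^{-2ms})$. We may therefore assume that $t\le2m+5\ll s^{-2}$. For each series $F$ under consideration,
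\[
[q^n]\,\xi F=\frac1{2\pi}\int_{-\pi}^\pi\xi(q)q^{-m}\,\frac{F(q)}u\,d\theta.
\]

Let $F=B_t$. The minor arc is negligible by Lemma \ref{lemMinor}(ii) and \eqref{qm}. On the major arc, Lemma \ref{lemB} and \eqref{unear} give
\[
\frac{B_t}u=\frac1s\left(\frac{\Psi(|u|)}{|u|}+O\Big(\frac{|\theta|}s+s+\frac1t\Big)\right).
\]
By Lemma \ref{lemMinor}(i) and \eqref{qm}, the integral of $\xi q^{-m}/2\pi$ over the major arc is $q(m)(1+O(s))$, while those of $|\xi q^{-m}|$ and $|\theta\,\xi q^{-m}|$ are $O(q(m))$ and $O(s^{3/2}q(m))$. As $s^{1/2}\asymp m^{-1/4}$, this proves the formula for $b_t(n)$.

The same argument applies to $F=L_t+L_{t-1}$, with $\Phi$ in place of $\Psi$. Here we use Lemma \ref{lemA} on the major arc and the trivial bound $F\ll t|u|/s$ on the minor arc.

Next let $F=R_t+R_{t-1}$. The set where $\|2\theta\|>s^{3/2}\log(1/s)$ is negligible by Lemma \ref{lemMinor}(ii). Elsewhere we use $|\xi F|\le\xi(|q|)F(|q|)$, which holds because $\xi F$ has non-negative coefficients. Lemma \ref{lemReal} then gives $[q^n]\xi F\ll s^{-1/2}\log(1/s)\,q(m)$, which is within the stated error.

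It remains to estimate the sum \eqref{firstcol}, which has $\lceil t/2\rceil$ terms. Put $\Lambda=10s^{-1}\log(1/s)$, and suppose first that $k,r>\Lambda$. The series defining $e(k,r)$ and the series $1/(Q;Q)_\infty$ both dominate $\qb{k+r-1}k_Q$ coefficientwise. At $q=e^{-s}$, all three are at most $\xi(e^{-s})$, and they agree up to factors $1+O(s^{-1}e^{-2s\Lambda})=1+O(s^{19})$. Hence
\[
e(k,r)-p(m/2)\ll s^{19}\xi(e^{-s})e^{ms}\ll s^{17}q(m).
\]
There are $O(\Lambda)$ other terms, with distinct values of $k$. For these, Lemmas \ref{lemMinor}(i) and \ref{lemReal} give $e(k,r)\le[q^m]\xi h_k\ll\ell_k^{-1/2}q(m)$, while $p(m/2)\ll s^{1/2}q(m)$ by \eqref{pm}. Altogether
\[
[q^n]\,\xi U_t=\frac t2\,p(m/2)+O\big(s^{-1/2}\log(1/s)\,q(m)\big).
\]
The formula for $a_t(n)$ now follows from Proposition \ref{propA}.\qed

\section{The thresholds}\label{secThreshold}

Let $G(u):=(\Phi(u)-\Psi(u))/u$. This function is continuous on $[0,1]$, with $G(0)=-\frac12$. The identity
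\[
e^{2\Phi(u)}-e^{2\Psi(u)}=\frac{1+2u+2u^2-\sqrt{1+8u}}2=\frac{2u(u^3+2u^2+2u-1)}{1+2u+2u^2+\sqrt{1+8u}}
\]
shows that $G$ is negative on $[0,u_0)$, is positive on $(u_0,1]$, and has a simple zero at $u_0$. Near this zero we need more precision than Theorem \ref{thmAsymp} offers.

\subsection{Hooks of length near $\kappa\sqrt n$}
Put $\Theta:=x\,\frac d{dx}$, and define
\begin{gather*}
\Delta_0(x):=(\Phi-\Psi)(e^{-x}),\quad\Delta_1(x):=-\Psi_1(e^{-x}),\quad\Delta_2(x):=(\Phi_2-\Psi_2)(e^{-x}),\\
E_1:=\Delta_1-\frac3{\pi^2}\Theta^2\Delta_0,\qquad E_2:=\Delta_2-\frac3{\pi^2}(\Theta+1)^2\Delta_1+\frac9{2\pi^4}(\Theta^4-2\Theta^2)\Delta_0.
\end{gather*}
With all functions evaluated at $x_0$, let
\begin{equation}\label{constants}
\beta:=\frac{E_1}{\Delta_0'},\qquad\delta_t:=-\frac{\frac12\beta^2\Delta_0''-\beta E_1'+E_2}{\Delta_0'},\qquad\gamma_t:=\frac{\pi^2\delta_t}{6x_0}+\frac1{24}.
\end{equation}
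These depend on $t$ only through the sign $(-1)^t$ in $\Phi_2$. The values quoted in Section \ref{intro}, which play no part in the proofs, come from
\begin{gather*}
\Delta_0'\approx-0.065957,\qquad\Delta_0''\approx0.11034,\qquad E_1\approx-0.062664,\\
E_1'\approx-0.05936,\qquad E_2\approx8.067+0.211(-1)^t.
\end{gather*}

\begin{proposition}\label{propFine}
Let $n$ be sufficiently large, let $s=s_n$, and suppose that $\frac12\le ts\le2$. There is an absolute constant $C_0$ such that $a_t(n)-b_t(n)$ is non-zero and has the sign of
\[
X:=\frac{x_0}s-\beta+\delta_ts-t
\]
whenever $|X|\ge C_0s^2$.
\end{proposition}

\begin{proof}
Put $x=ts$, $Z=\pi^2/(6s)$ and $H(w)=\sum_{r=0}^2w^r\Delta_r(tw)$. Let
\[
M:=\frac1{2\pi\sqrt2}\int_{-\pi}^\pi e^{Z\cos\phi}\,d\phi\asymp\frac{q(n)}s.
\]
By Lemmas \ref{lemA} and \ref{lemB}, $w(A_t-B_t)=H(w)+O(s^3)$ on the major arc. Since $n+\frac1{24}=\pi^2/(12s^2)$, Lemma \ref{lemMinor} and \eqref{ximajor} give
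\[
a_t(n)-b_t(n)=\frac1{2\pi\ii\sqrt2}\int_{s-\ii s^{4/3}}^{s+\ii s^{4/3}}H(w)\exp\left(\frac Z2\Big(\frac sw+\frac ws\Big)\right)\frac{dw}w+O(s^3M).
\]
We move the path to the arc $w=se^{\ii\phi}$, where $|\phi|\le\phi_0:=\arctan s^{1/3}$. The two radial connecting segments are negligible, because $\operatorname{Re}(s/w+w/s)\le2-\sin^2\phi_0$ on them.

On the arc the exponential equals $e^{Z\cos\phi}$. For this weight, normalized to have mass $1$, the odd moments of $\phi$ vanish. The second, fourth and sixth moments are $Z^{-1}+\frac12Z^{-2}$, $3Z^{-2}$ and $0$, each up to $O(Z^{-3})$. Expanding $H(se^{\ii\phi})$ in powers of $\phi$, and writing $\partial=w\,\frac d{dw}$, we obtain
\begin{align*}
\frac{a_t(n)-b_t(n)}M&=\Big(H-\frac{\partial^2H}{2Z}+\frac{\partial^4H-2\partial^2H}{8Z^2}\Big)(s)+O(s^3)\\
&=\Delta_0(x)+sE_1(x)+s^2E_2(x)+O(s^3).
\end{align*}
The only zero of $\Delta_0$ in $[\frac12,2]$ is $x_0$, and $\Delta_0'(x_0)<0$. For small $s$, the function $\Delta_0+sE_1+s^2E_2$ therefore has a unique zero $x^*$ in this interval, and its quotient by $x^*-x$ is bounded below by a positive constant. Taylor expansion at $x_0$ and \eqref{constants} give $x^*=x_0-\beta s+\delta_ts^2+O(s^3)$. Thus $x^*-x=sX+O(s^3)$, and the proposition follows.
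\end{proof}

\subsection{Proof of Theorem \ref{thmSign}}
Since $x_0/s_n=\kappa\sqrt{n+1/24}$, we have $X=\tau_1(n)-t+O(n^{-1/2})$. So Proposition \ref{propFine} proves the theorem when $\frac12\le ts_n\le2$.

For the other $t$, let $m=n-t$. Theorem \ref{thmAsymp} and \eqref{pm} give
\begin{multline}\label{difference}
\frac{s_m}{q(m)}\big(a_t(n)-b_t(n)\big)=G(e^{-ts_m})+\frac{1+(-1)^m}4\cdot\frac t{\tau_2(m)}\big(1+O(m^{-1/2})\big)\\+O\Big(\frac1t+\frac{\log m}{m^{1/4}}\Big).
\end{multline}
Let $t_0$ and $m_0$ be large absolute constants, and let $n$ be large in terms of them.

Suppose that $ts_n<\frac12$. Then $m\sim n$ and $ts_m\le0.6<x_0$, so $G(e^{-ts_m})\ge c$. Hence \eqref{difference} is positive for $t\ge t_0$. The finitely many $t$ with $2\le t<t_0$ are covered by Theorem \ref{thmCDH}.

Suppose next that $ts_n>2$ and $m\ge m_0$. Then $ts_m>2$, so $G(e^{-ts_m})\le-c$. Hence \eqref{difference} is negative if $m$ is odd or $t\le n^{2/3}$. If $m$ is even and $t>n^{2/3}$, then $G(e^{-ts_m})=-\frac12+O(1/n)$. For $t>2n^{3/4}$ the second term of \eqref{difference} exceeds $1$, and so the right side is positive. For $n^{2/3}<t\le2n^{3/4}$ we have $m=n(1+O(n^{-1/4}))$, and the right side is
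\[
\frac{t-\tau_2(n)}{2\tau_2(n)}+O(n^{-1/4}\log n).
\]
This has the sign of $t-\tau_2(n)$ when $|t-\tau_2(n)|\ge C\sqrt n\log n$.

Finally, suppose that $m<m_0$. Then Proposition \ref{propLong} applies. For odd $m$ it gives $a_t(n)<b_t(n)$. For even $m$ it shows that $a_t(n)\to\infty$ as $n\to\infty$, while $b_t(n)$ stays bounded.\qed

\subsection{Proof of Theorem \ref{thmN}}
In the notation of Proposition \ref{propFine}, the definitions of $\nu_t$ and $\gamma_t$ give
\[
\kappa^2(n-\nu_t)=\frac{x_0^2}{s^2}+2x_0\delta_t-(t+\beta)^2=X\Big(\frac{x_0}s+\delta_ts+t+\beta\Big)-\delta_t^2s^2.
\]
If $t$ is large and $\frac12\le ts_n\le2$, then the factor multiplying $X$ is positive and of order $t$. So $a_t(n)-b_t(n)$ has the sign of $n-\nu_t$ whenever $|n-\nu_t|\ge C/t$, for a suitable $C$.

In particular $a_t(n)<b_t(n)$ for $n=\lfloor\nu_t-C/t\rfloor$, since $ts_n\to x_0$ for this $n$. Also $a_t(n)>b_t(n)$ for all $n>\nu_t+C/t$, where we use Theorem \ref{thmSign}(i) when $ts_n<\frac12$. This proves the bounds on $N_t$.

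The quotient $\log u_0/\log(-1)$ is not real, so it is transcendental by the Gelfond--Schneider theorem. Hence $\kappa^2$ is irrational. By Weyl's theorem, $\nu_t$ is equidistributed modulo $1$ along the even $t$ and along the odd $t$. The $t$ for which $\nu_t$ is within $C/t$ of an integer therefore have density zero.\qed

\section{Further bias results}\label{secFurther}

We now answer the question from \cite[Section 7.1]{BBCFW} that was mentioned in the introduction.

\begin{theorem}\label{thmTail}
Fix $0<\varepsilon<1$. For all sufficiently large $n$, the sum
\[
\sum_{t\ge n^\varepsilon}\big(a_t(n)-b_t(n)\big)
\]
is negative if $\varepsilon\le3/4$ and positive if $\varepsilon>3/4$.
\end{theorem}

\begin{proof}
Suppose first that $\varepsilon\le1/2$. By \eqref{balance}, it suffices to show that the sum over $t<n^\varepsilon$ is positive. Since $\kappa>1$, each of its terms with $t\ge2$ is positive by Theorem \ref{thmSign}(i). The term $t=2$ outweighs the term $t=1$, because the asymptotic formulas in \cite[Section 5]{BBCFW} give
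\[
\lim_{n\to\infty}\frac{b_1(n)-a_1(n)}{a_2(n)-b_2(n)}=4\log2-2<1.
\]

Now let $\varepsilon>1/2$ and $y=\lceil n^\varepsilon\rceil$. Theorem \ref{thmAsymp} and Proposition \ref{propLong} give $a_t(n)+b_t(n)\ll n\,q(n-t)$. By \eqref{qm}, the terms with $t>y+\sqrt n\log^2n$ therefore total $o(q(n-y))$. For the remaining terms $t\sim y$, $m\sim n$ and $ts_m\to\infty$, so \eqref{difference} becomes
\[
a_t(n)-b_t(n)=\frac{q(m)}{2s_n}\left(\frac{1+(-1)^m}2\cdot\frac y{\tau_2(n)}\big(1+o(1)\big)-1+o(1)\right).
\]
Since $q(m+1)\sim q(m)$, the even $m$ carry asymptotically half of the sum of $q(m)$ over this range. The sign of the total is thus decided by comparing $\lim y/(2\tau_2(n))$ with $1$. This limit is $0$ for $\varepsilon<3/4$, is $\pi/(2\cdot3^{3/4})<1$ for $\varepsilon=3/4$, and is infinite for $\varepsilon>3/4$.
\end{proof}

\section{Further questions}\label{secQuestions}

We have not computed the constant $C$ in Theorem \ref{thmN}, or the point from which that theorem holds. In particular, our results do not verify the values of $N_4,\dots,N_{10}$ conjectured in \cite{BBCFW}. Indeed $\nu_t$ is negative for $t\le10$, so those values lie well outside the asymptotic range.

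For large $n$, Theorem \ref{thmSign} leaves at most one value of $t$ undecided near $\tau_1(n)$, but it leaves $O(\sqrt n\log n)$ values undecided near $\tau_2(n)$. Does $a_t(n)-b_t(n)$ change sign only once in the second window, as $t$ runs over the integers congruent to $n$ modulo $2$? One may also ask for the analogue of Theorem \ref{thmN} for self-conjugate partitions and partitions into distinct odd parts, where the bias for fixed $t$ was proved by Cossaboom \cite{Cossaboom}.

\end{document}
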